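\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem \ref{thm:tree}}
\newtheorem*{thmB}{Theorem \ref{thm:borders}}
\newtheorem*{thmC}{Theorem \ref{thm:classify}}
\newtheorem*{thmD}{Theorem \ref{thm:deform}}
\newtheorem*{thmE}{Theorem \ref{thm:noncyclic}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Tiling billiards on cyclic polygon tilings]{Tiling Billiards on Cyclic Polygon Tilings,\\ and the Tree Conjecture}
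\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tiling billiards on the tiling generated by half-turns of a cyclic polygon. We prove that every periodic trajectory encloses a tree, which settles a conjecture of Hubert and Paris-Romaskevich on cyclic quadrilaterals. More generally, the tiles crossed by any trajectory form a simply connected region. We find all of the trees that occur. We also show that the tree property fails for some non-cyclic quadrilaterals, and that it fails, after a deformation, on every other periodic tiling of the plane that folds into a circle.
\end{abstract}

\maketitle

\section{Introduction}

A polygon is \emph{cyclic} if its vertices lie on a circle. Gluing copies of a cyclic $n$-gon $P$ by half-turns about the midpoints of their sides produces a tiled surface $X_P$ (Definition \ref{def:XP}). For $n=3$ and $n=4$ this is the Euclidean plane, with the usual \emph{triangle tiling} or \emph{cyclic quadrilateral tiling}. For $n\ge5$ it is a plane with a cone point at each vertex. A \emph{tiling billiards} trajectory runs straight inside each tile, and on reaching an edge it continues along the mirror image of its incoming path in that edge. We consider only trajectories that never meet a vertex.

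Baird-Smith, Davis, Fromm and Iyer \cite{BDFI} conjectured that a periodic trajectory on a triangle tiling encloses a tree, and proved this for obtuse triangles. Paris-Romaskevich \cite{P19} proved it for all triangles. The same statement for cyclic quadrilaterals is \cite[Conjecture 3]{HP} and \cite[Conjecture 4.2]{P21}. We prove it, for any number of sides:

\begin{thmA}
Let $P$ be a cyclic polygon. A periodic trajectory on $X_P$ encloses no tile, and the vertices and edges that it encloses form a tree.
\end{thmA}

Our main tool is a summation. After folding, the vertices on one side of a trajectory have \emph{heights} in an interval. Given a flow around a cycle of such vertices, we replace its value on each edge by the sum of its values on that edge and on all lower edges with the same label. The result is again a flow without sources, and it does not reach as high. In a finite graph this cannot go on forever. The same idea applies to trajectories that are not periodic:

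\begin{thmB}
The union of the tiles crossed by any trajectory on $X_P$ is simply connected. If the trajectory escapes, then on each side of it the vertices of these tiles span a tree.
\end{thmB}

We then determine which trees occur. Label the sides of $P$ by $1,\dots,n$. In Definition \ref{def:model} we describe an explicit labeled graph $M(k_1,\dots,k_n)$ with $k_i$ edges labeled $i$.

\begin{thmC}
The trees enclosed by periodic trajectories, as $P$ ranges over the cyclic $n$-gons, are exactly the graphs $M(k_1,\dots,k_n)$ that are connected. The cyclic sequence of sides crossed by a periodic trajectory is determined by the number of times it crosses each side.
\end{thmC}

For quadrilaterals, this gives a counterpart of the $4n+2$ theorem for triangles: every even period from $4$ on occurs, and the sequence of sides is a word repeated twice exactly when the period is $2$ modulo $4$ (Corollary \ref{cor:quad}).

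Finally, we show that the hypotheses of Theorem \ref{thm:tree} are needed. The periodic tilings of the plane that fold into a circle come in natural deformation classes (Definition \ref{def:deform}), and the tree property holds throughout a class only for triangles and quadrilaterals:

\begin{thmD}
A periodic tiling of the Euclidean plane that folds into a circle is either a triangle or cyclic quadrilateral tiling, or else it has deformations with periodic trajectories enclosing arbitrarily many tiles.
\end{thmD}

\begin{thmE}
There are convex quadrilaterals, arbitrarily close to a cyclic one, whose tilings have a simple periodic trajectory that encloses two tiles.
\end{thmE}

\subsection{Background on the Tree Conjecture}

Davis, DiPietro, Rustad and St Laurent \cite{DDRS} began the mathematical study of tiling billiards, and conjectured that periods on triangle tilings have the form $4n+2$. The folding of a triangle tiling into a circle, on which everything below depends, is due to \cite{BDFI}. It was extended to cyclic quadrilaterals in \cite{HP,P19}. Generalized tiling billiards in cyclic polygons with more sides are studied by Jay \cite{Jay}. For a recent survey, see the contribution of Paris-Romaskevich to \cite{open}.

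The closest earlier work is \cite{P19}. There the Tree Conjecture for triangles is proved using foliations by parallel trajectories and the $4n+2$ theorem. That paper also extends the result to non-periodic trajectories on triangle tilings (the \emph{Density property}), and describes their symbolic dynamics by renormalization. Theorems \ref{thm:borders} and \ref{thm:classify} are results of these two kinds for all $n$. For quadrilaterals, the conjecture is reduced in \cite{P19,P21} to a statement about singular trajectories, the Bounded Flower Conjecture, and \cite[\S4.3]{P21} proves part of that statement. To our knowledge the full conjecture has remained open.

Our graph of heights is the orbit graph of a system of isometries; cycles in such graphs are studied by Gaboriau \cite{Gab}. For odd $n$, its components are pieces of arithmetic discrete hyperplanes, some of which are known to be trees \cite{DPV}, and the graphs $M(k_1,\dots,k_n)$ are those of the Fine--Wilf problem with several periods \cite{CMR}. The tracks and deformations in \S\ref{sec:limits} come from the theory of rhombic embeddings \cite{KS}. Our proofs do not depend on the results of these papers.

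\section{Cyclic polygon tilings, and folding}\label{sec:fold}

\subsection{Cyclic polygon tilings}

We scale every cyclic polygon to have circumradius $1$. The \emph{arc} of a side is the length of the piece of the circumcircle that joins its endpoints and contains no other vertex. The arcs of a polygon add up to $2\pi$.

\begin{definition}\label{def:inscribed}
An \emph{inscribed tiling} is a surface homeomorphic to the plane, glued edge to edge from convex polygons of circumradius $1$, finitely many at each vertex, such that
\begin{enumerate}
\item the tiles are colored black and white, with adjacent tiles of different colors, and
\item each edge $e$ has the same arc $p(e)$ in both of its tiles.
\end{enumerate}
We direct each edge so that its black tile is on its left. The sides of each tile then form a directed cycle.
\end{definition}

\begin{definition}\label{def:XP}
Let $P$ be a cyclic $n$-gon, with sides labeled $1,\dots,n$ counterclockwise and arcs $p_1,\dots,p_n$. Put
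\[
m=2\ \text{ if $n$ is odd},\qquad m=1\ \text{ if $n$ is even}.
\]
Take the regular tiling of the Euclidean or hyperbolic plane by $n$-gons, with $mn$ of them at each vertex. Since $mn$ is even, it can be two-colored. Since $n$ divides $mn$, its edges can be labeled so that every tile reads $1,\dots,n$ counterclockwise. The edges at each vertex then read $1,\dots,n$ clockwise, $m$ times over. Replacing each tile by a copy of $P$, with matching labels, gives the inscribed tiling $X_P$.
\end{definition}

Adjacent tiles of $X_P$ differ by a half-turn about the midpoint of their common side. The angle at each vertex is $m(n-2)\pi$, which is $2\pi$ for $n=3$ and $n=4$. A \emph{symmetry} of $X_P$ is an automorphism of the tiling that preserves the labels and the orientation of the surface. The symmetries act simply transitively on the tiles.

\begin{definition}\label{def:type}
The edges around a vertex point alternately in and out. If $n$ is odd, each vertex has one incoming and one outgoing edge with each label, and we say that all vertices have \emph{type} $+$. If $n$ is even, each vertex has one edge with each label. The vertex has \emph{type} $+$ if the edges with odd labels point out, and \emph{type} $-$ if they point in. In this case every edge joins vertices of opposite types.
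\end{definition}

\subsection{Folding}

The next two lemmas are known for triangles and quadrilaterals \cite{BDFI,HP,P19}. We include the short proofs in the generality that we need.

\begin{lemma}\label{lem:fold}
On an inscribed tiling there is a function $\theta$ from the vertices to $\R/2\pi\Z$, unique up to an additive constant, that increases by $p(e)$ along each directed edge $e$. The map $v\mapsto e^{i\theta(v)}$ extends to a continuous map $\Phi$ into the unit disk that is an isometry on each tile and folds along each edge.
\end{lemma}

\begin{proof}
The arcs around a tile add up to $2\pi$ and the surface is simply connected, so $\theta$ exists. The vertices of a tile go to points of the unit circle separated by the arcs of that tile. So the map extends to an isometry on the tile, which preserves orientation if the tile is black and reverses it if the tile is white. The isometries of two adjacent tiles agree on the common edge, and send the two tiles to the same side of its image.
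\end{proof}

\begin{lemma}\label{lem:chord}
A trajectory $\delta$ on an inscribed tiling folds into a chord of the unit circle, and meets each tile in at most one segment. It is either a simple closed curve, or a simple curve that leaves every compact set in both directions. The vertices of the crossed tiles on one side of $\delta$ fold into one of the two open arcs cut off by the chord, and those on the other side fold into the other arc.
\end{lemma}

\begin{proof}
The refraction rule says exactly that consecutive segments of $\delta$ have collinear images under $\Phi$. The preimage of a chord meets each tile in a convex set. This gives the first two statements. In a crossed tile, the two sides of $\delta$ fold to opposite sides of the chord, and consecutive crossed tiles share both endpoints of the edge between them. This gives the last statement.
\end{proof}

We call $\delta$ \emph{periodic} in the first case of the lemma, and \emph{escaping} in the second. The \emph{period} is the number of edges crossed. For $n\geq5$, we stress that periodic means closed on the surface $X_P$.

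\begin{definition}\label{def:XI}
Let $I$ be an open arc of the unit circle, of length less than $2\pi$. Let $X(I)$ be the union of the vertices, edges and tiles all of whose vertices fold into $I$, and let $G(I)$ be the graph of vertices and edges of $X(I)$.
\end{definition}

The convex hull of $I$ misses the chord of $I$. So a trajectory that folds into this chord is disjoint from $X(I)$. Note also that a component of $G(I)$ remains a component when we shrink $I$, as long as its vertices still fold into $I$.

\begin{lemma}\label{lem:enclose}
On an inscribed tiling, every finite component $T$ of $G(I)$ is enclosed by a periodic trajectory that crosses an edge with an endpoint in $T$. Its chord is the chord of an arc $I'\subset I$ such that $T$ is a component of $G(I')$.
\end{lemma}

\begin{proof}
Shrink $I$ slightly to an arc $I'$ such that no vertex folds to an endpoint of $I'$. The preimage of the chord of $I'$ is then a disjoint union of trajectories. In a tile that meets $T$, the vertices that fold into $I'$ are consecutive, so they all belong to $T$. In each such tile, take the part that folds to the closed side of the chord containing $I'$. The union of these parts is a compact connected surface that contains $T$ and is bounded by trajectories. Take its outer boundary.
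\end{proof}

\section{From the tiling to a graph of heights}\label{sec:heights}

In this section we fix a cyclic $n$-gon $P$ and an open arc $I$ of length $\omega<2\pi$. We identify $I$ with the interval $(0,\omega)$, so that each vertex $v$ of the graph $G(I)$ in $X_P$ has a \emph{height} $h(v)\in(0,\omega)$.

\subsection{Rising and falling edges}

\begin{definition}
Along an edge of $G(I)$ with label $i$, the height changes by $p_i$ or by $p_i-2\pi$. We call the edge \emph{rising} in the first case and \emph{falling} in the second. Let $G^+(I)$ be the graph obtained from $G(I)$ by deleting the falling edges.
\end{definition}

\begin{lemma}\label{lem:falling}
Let $e$ be a falling edge from $v$ to $w$. Both tiles containing $e$ lie in $X(I)$, and their other sides form two directed paths of rising edges from $w$ to $v$. The two paths form a cycle, and they use the $n-1$ labels other than that of $e$ in opposite orders.
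\end{lemma}

\begin{proof}
If $e$ has label $i$, then $h(v)-h(w)=2\pi-p_i=\sum_{j\ne i}p_j$. In either tile, the other sides form a directed path from $w$ to $v$, along which $\theta$ increases by the numbers $p_j$, $j\ne i$. The partial sums stay between $h(w)$ and $h(v)$, so all of these edges are rising edges of $G(I)$. One path runs counterclockwise around its tile, and the other runs clockwise.
\end{proof}

\begin{definition}\label{def:H}
Let $\sigma_i$ and $\sigma_i'$ be the types of the tail and the head of the edges labeled $i$. The \emph{height graph} $H$ has a vertex $(\sigma,t)$ for each type $\sigma$ and each $t\in(0,\omega)$. For each label $i$ and each $t\in(0,\omega-p_i)$, it has an edge $(i,t)$ from $(\sigma_i,t)$ to $(\sigma'_i,t+p_i)$.
\end{definition}

Sending each vertex to its type and height defines a map of graphs
\[
\psi:G^+(I)\to H.
\]
By Definition \ref{def:type}, $\psi$ maps the edges at $v$ bijectively to the edges at $\psi(v)$. So $\psi$ maps each component of $G^+(I)$ onto a component of $H$ as a covering.

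\subsection{Summing a circulation}

A \emph{flow} on a directed graph is an integer-valued function on its edges. Its \emph{divergence} at a vertex is the outflow minus the inflow. The divergences of a finitely supported flow add up to zero. A \emph{circulation} is a finitely supported flow with zero divergence everywhere. A graph carries a nonzero circulation if and only if it contains a cycle, where cycles need not follow the directions of the edges.

\begin{definition}
A circulation $f$ on $H$ is \emph{balanced} if $\sum_t f(i,t)=0$ for every label $i$. Its \emph{sum} is the flow $Sf$ on $H$ given by
\[
Sf(i,t)=\sum_{s\le t}f(i,s).
\]
\end{definition}

\begin{lemma}\label{lem:sum}
Let $f$ be a circulation on $H$.
\begin{enumerate}
\item If $p_1,\dots,p_n$ are linearly independent over $\Q$, then $f$ is balanced.
\item Suppose that $f$ is balanced, and that $(i,t_0)$ and $(i,t_1)$ are the lowest and highest edges labeled $i$ in its support. Then $Sf(i,t_0)\ne0$, and $Sf(i,t)=0$ for $t\ge t_1$.
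\item If $f$ is balanced, then $Sf$ has zero divergence at every vertex of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The total change of height along a circulation is zero, so $\sum_i p_i\sum_t f(i,t)=0$. The inner sums are integers.
\item We have $Sf(i,t_0)=f(i,t_0)$, and $Sf(i,t)=\sum_s f(i,s)=0$ for $t\geq t_1$.
\item Define $F_i(t)=\sum_{s\le t}f(i,s)$ for all real $t$. Since $f$ is balanced, $F_i(t)=0$ unless $t\in(0,\omega-p_i)$, that is, unless $(i,t)$ is an edge of $H$. So the divergence of $Sf$ at $(\sigma,t)$ is
\[
\sum_{i:\,\sigma_i=\sigma}F_i(t)-\sum_{i:\,\sigma_i'=\sigma}F_i(t-p_i).
\]
This is the sum of the divergences of $f$ at the vertices $(\sigma,s)$ with $s\le t$, so it is zero. \qedhere
\end{enumerate}
\end{proof}

\subsection{A pocket contains no cycle}

\begin{definition}
A finite subgraph $K$ of a graph $\Gamma$ is a \emph{pocket} of $\Gamma$, with \emph{mouth} $R\subset K$, if
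\begin{enumerate}
\item $R$ is empty, or one vertex, or one edge with its endpoints, and
\item every edge of $\Gamma$ at a vertex of $K$ outside $R$ belongs to $K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pocketH}
If $p_1,\dots,p_n$ are linearly independent over $\Q$, then no pocket of $H$ contains a cycle.
\end{lemma}

\begin{proof}
Suppose that a pocket $K$ with mouth $R$ carries a nonzero circulation $f$. The edges with a single label form disjoint paths, so the support of $f$ involves at least two labels. Choose one of them, $i$, that is not the label of an edge in $R$.

By Lemma \ref{lem:sum}, the restriction of $Sf$ to $K$ has zero divergence at every vertex outside $R$. Its divergences add up to zero. So it is a circulation if $R$ is empty or a vertex. If $R$ is an edge, it becomes a circulation when we change its value on that edge suitably. In each case we get a circulation $f'$ on $K$ that agrees with $Sf$ on the edges of $K$ labeled $i$.

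By Lemma \ref{lem:sum}(2), the support of $f'$ contains an edge labeled $i$, and the highest such edge is strictly lower than it was for $f$. We can now repeat the step with $f'$ and the same label $i$, indefinitely. This is impossible, since $K$ is finite.
\end{proof}

\begin{proposition}\label{prop:pocket}
For every $P$ and $I$, no pocket of $G^+(I)$ contains a cycle.
\end{proposition}

\begin{proof}
Let $K$ be a pocket with mouth $R$, and let $W$ be the finite set consisting of its vertices and their neighbors in the tiling. Shrink $I$ slightly, so that it contains the same points of $\theta(W)$ as before and neither endpoint is in $\theta(W)$. Now perturb $p_1,\dots,p_n$, keeping their sum equal to $2\pi$ and keeping $\theta$ fixed at one vertex. The labeled tiling is combinatorially unchanged, and $\theta|_W$ varies continuously. So a small perturbation does not change which vertices of $W$ fold into $I$, or which edges between them are rising. We may therefore assume that the $p_i$ are linearly independent over $\Q$.

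Since $\psi$ is bijective on the edges at each vertex, $\psi(K)$ is a pocket of $H$ with mouth $\psi(R)$. A cycle in $K$ would map to a closed path without backtracking in $\psi(K)$. By Lemma \ref{lem:pocketH}, there is no such path.
\end{proof}

We now restore the falling edges. Theorem \ref{thm:tree} uses only the case of the following proposition in which $J$ misses $X(I)$.

\begin{proposition}\label{prop:disk}
Let $J$ be a polygonal simple closed curve in $X_P$ such that $J\cap X(I)$ is either empty or a single closed edge. Then the closed disk $\Delta$ bounded by $J$ contains no cycle of $G(I)$.
\end{proposition}

\begin{proof}
Let $K$ be the part of $G^+(I)$ contained in $\Delta$. Every edge of $G(I)$ at a vertex strictly inside $J$ lies in $\Delta$.

First suppose that $J\cap X(I)$ is empty or a rising edge. Then $K$ is a pocket of $G^+(I)$, so it contains no cycle. It remains to show that $\Delta$ contains no falling edge. If it did, the union of the two tiles along that edge would lie in $X(I)$, by Lemma \ref{lem:falling}. The interior of this union is connected, misses $J$ and meets $\Delta$. So the union would lie in $\Delta$, and its boundary would be a cycle in $K$.

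Now suppose that $J\cap X(I)$ is a falling edge $e$, from $v$ to $w$. We show that this cannot happen. The interiors of the two tiles along $e$ miss $J$, so one of these tiles lies in $\Delta$. Let $\alpha$ and $\alpha'$ be the two paths from $w$ to $v$ in Lemma \ref{lem:falling}, with $\alpha\subset\Delta$. The image of $\alpha-\alpha'$ under $\psi$ is a balanced circulation $f$ on $H$. By Lemma \ref{lem:sum}, the flow $(Sf)\circ\psi$ on $G^+(I)$ has zero divergence everywhere, and it vanishes on every edge whose head has height at least $h(v)$. It equals $1$ on the first edge of $\alpha$, because the edge of $\alpha'$ with the same label is the last edge of $\alpha'$, which is higher.

Let $I'=(0,h(v))$ and $K'=K\cap G^+(I')$. Since $v$ has been removed, $K'$ is a pocket of $G^+(I')$ with mouth $w$. It contains the first edge of $\alpha$. So the restriction of our flow to $K'$ is nonzero. It has zero divergence at every vertex other than $w$, and hence also at $w$. Thus $K'$ contains a cycle, contrary to Proposition \ref{prop:pocket}.
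\end{proof}

\section{Trajectories and the Tree Conjecture}\label{sec:tree}

\begin{definition}
A trajectory $\delta$ separates $X_P$ into two sides. The \emph{border} of $\delta$ on a given side is the graph consisting of the vertices of crossed tiles that lie on that side, and all edges of the tiling that join two of these vertices.
\end{definition}

Each border is connected: its vertices in one crossed tile form a path, and consecutive crossed tiles share one of its vertices. By Lemma \ref{lem:chord}, each border lies in $G(I)$ for one of the two arcs $I$ cut off by the chord of $\delta$. In particular, it is disjoint from $\delta$.

\subsection{A periodic trajectory encloses a tree}

\begin{theorem}[Tree Conjecture]\label{thm:tree}
Let $P$ be a cyclic polygon. A periodic trajectory $\delta$ on $X_P$ encloses no tile, and the vertices and edges that it encloses form a tree. This tree is a component of $G(I)$, for one of the two arcs $I$ cut off by the chord of $\delta$.
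\end{theorem}

\begin{proof}
Let $B$ be the inner border of $\delta$, and let $I$ be the arc with $B\subset G(I)$. Since $\delta$ is disjoint from $X(I)$, Proposition \ref{prop:disk} with $J=\delta$ shows that $B$ contains no cycle. So $B$ is a tree.

Suppose that $\delta$ encloses a tile. Consider the edges that belong to exactly one enclosed tile. They form a nonempty finite graph in which every vertex has even degree, so they contain a cycle. Each of these edges lies inside $\delta$, and its other tile is not enclosed, so that tile is crossed. Thus the cycle lies in $B$, a contradiction.

So every tile that meets the inside of $\delta$ is crossed, and the enclosed vertices and edges are exactly those of $B$. No edge of $G(I)$ meets $\delta$, so $B$ is a component of $G(I)$.
\end{proof}

\subsection{No trajectory leaves a hole}

\begin{theorem}\label{thm:borders}
Let $P$ be a cyclic polygon, and let $\delta$ be any trajectory on $X_P$.
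\begin{enumerate}
\item Every cycle in a border of $\delta$ encloses $\delta$.
\item If $\delta$ is escaping, then both of its borders are trees.
\item The union of the closed tiles crossed by $\delta$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $C$ be a cycle in a border, with $C\subset G(I)$, and suppose that $\delta$ lies outside $C$. Then the interior of every crossed tile lies outside $C$. Fix a point $z$ inside $C$.

Mark one point of $\delta$ in the interior of each crossed tile. For each vertex $v$ of $C$, choose a crossed tile containing $v$, and let $s_v$ be the segment from $v$ to the marked point of that tile. This segment meets $X(I)$ only at $v$, and meets $\delta$ only at the marked point. For each edge $e=vw$ of $C$, let $J_e$ be the simple closed curve formed by $e$, $s_v$, $s_w$, and an arc of $\delta$ between the two marked points. If the marked points coincide, we take this arc to be a point. Then $J_e\cap X(I)=e$.

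The curve $J_e$ misses the inside of $C$. So if it enclosed $z$, its closed disk would contain $C$, contrary to Proposition \ref{prop:disk}. For the same reason, $\delta$ does not enclose $z$ if it is periodic. Hence every $J_e$, and every closed path in $\delta$, has winding number zero around $z$. Orient the curves $J_e$ consistently with $C$ and add them. The segments $s_v$ cancel, leaving $C$ plus a closed path in $\delta$. So $C$ has winding number zero around $z$, a contradiction.

(2) The borders are connected, and no cycle encloses an escaping trajectory.

(3) The union is connected, so it is enough to show that its complement has no bounded component. Suppose that there is one. Choose a tile in its closure, and let $A$ be the union of the tiles that can be reached from this tile by crossing edges without entering a crossed tile. Then $A$ is compact and has connected interior, so its outer boundary is a cycle $C$. Each edge of $C$ separates an uncrossed tile inside $C$ from a crossed tile outside $C$. So $C$ lies in a border of $\delta$, and $\delta$ lies outside $C$. This contradicts (1).
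\end{proof}

\section{The trees that occur}\label{sec:classify}

The \emph{code} of a periodic trajectory on $X_P$ is the cyclic word of the labels that it crosses, read counterclockwise. Let $c_i$ be the number of times that $i$ appears in the code. Suppose that the enclosed tree $T$ has $N$ vertices, and $k_i$ edges labeled $i$. The crossed edges are those with exactly one endpoint in $T$, and each is crossed once. Counting the ends of edges at the vertices of $T$ gives
\begin{equation}\label{eq:count}
N=1+\sum_i k_i,\qquad c_i=mN-2k_i,\qquad \sum_i c_i=(mn-2)N+2.
\end{equation}
For triangles, the last formula is the period $4N+2$ of \cite{BDFI}. For quadrilaterals, the period is $2N+2$.

\subsection{A model for each tree}

\begin{definition}\label{def:model}
Let $k=(k_1,\dots,k_n)$ be nonnegative integers, and put $N=1+\sum_i k_i$. If $n$ is even, assume that $2k_i\le N$ for all $i$. The graph $M(k)$ has vertices $1,\dots,N$, and the following $k_i$ edges labeled $i$.
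\begin{itemize}
\item If $n$ is odd, there is a directed edge from $j$ to $j+N-k_i$ for each $j\le k_i$.
\item If $n$ is even and $i$ is odd, the first $2k_i$ vertices are paired in reverse order: $j$ is joined to $2k_i+1-j$.
\item If $n$ is even and $i$ is even, the last $2k_i$ vertices are paired in reverse order: $j$ is joined to $2N-2k_i+1-j$.
\end{itemize}
\end{definition}

Since $M(k)$ has $N-1$ edges, it is a tree if and only if it is connected.

\begin{theorem}\label{thm:classify}
Periodic trajectories on cyclic $n$-gon tilings are classified as follows.
\begin{enumerate}
\item If the tree enclosed by a periodic trajectory has $k_i$ edges labeled $i$, then it is isomorphic to $M(k)$ as a labeled graph (with directions, if $n$ is odd).
\item The code is determined by $(c_1,\dots,c_n)$, independently of the polygon.
\item Suppose that $M(k)$ is connected, and define $c_i$ by \eqref{eq:count}. Then $M(k)$ is the tree of a periodic trajectory on $X_P$ for every $P$ whose arcs $p_i$ are close enough to $2\pi c_i/\sum_jc_j$.
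\end{enumerate}
\end{theorem}

\begin{proof}
(1) The tree $T$ is a component of some $G(I)$. By Lemma \ref{lem:falling} it has no falling edge, so $\psi$ maps it onto a component of $H$ as a finite covering. The degree of this covering divides the Euler characteristic of $T$, which is $1$. So $\psi$ is injective on $T$.

Let $n$ be odd. The vertices of $T$ have distinct heights, and we number them in increasing order. The tails of the edges labeled $i$ are the vertices with $h<\omega-p_i$, so they are the first $k_i$ vertices. The heads are the vertices with $h>p_i$, so they are the last $k_i$. Adding $p_i$ preserves order, so $T$ is $M(k)$.

Let $n$ be even. Put $z(v)=h(v)$ if $v$ has type $+$, and $z(v)=\omega-h(v)$ if $v$ has type $-$. After lowering the upper endpoint of $I$ slightly, we may assume that $z$ is injective on $T$. Number the vertices in increasing order of $z$. In this coordinate, Definition \ref{def:H} reads as follows, for vertices of either type:
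\begin{equation}\label{eq:z}
\begin{aligned}
&\text{for odd $i$, an edge joins $z$ to $\omega-p_i-z$ whenever $z<\omega-p_i$;}\\
&\text{for even $i$, an edge joins $z$ to $\omega+p_i-z$ whenever $z>p_i$.}
\end{aligned}
\end{equation}
So the edges labeled $i$ pair an initial or a final block of vertices in reverse order, and $T$ is $M(k)$.

(2) By \eqref{eq:count}, the numbers $c_i$ determine $N$ and $k$, and so they determine $T$ as a labeled graph (with directions, if $n$ is odd). By Definition \ref{def:type}, this determines $T$ as a subgraph of the labeled tiling, up to a symmetry. The code lists the labels of the edges leaving $T$, in cyclic order.

(3) Put $\mu=2\pi/\sum_jc_j$ and $\omega=mN\mu$, which is less than $2\pi$ by \eqref{eq:count}. First form the graph $H$ with $p_i=\mu c_i$. (Some $c_i$ may vanish when $n$ is even, but Definition \ref{def:H} still makes sense.) Put $z_j=m\mu(j-\frac12)$ for $1\le j\le N$.

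If $n$ is odd, then $p_i=2\mu(N-k_i)$, and the vertices at heights $z_j$ form a component of $H$ isomorphic to $M(k)$. If $n$ is even, then $p_i=\mu(N-2k_i)$. By \eqref{eq:z}, the same is true of the vertices with coordinates $z_j$ and alternating types, since every edge of $M(k)$ joins numbers of opposite parity.

None of these vertices is at a threshold where an edge appears or disappears, and $M(k)$ is a tree. So $H$ still has such a component after any small change of the $p_i$. For a polygon with these arcs, choose the constant in $\theta$ so that $\psi$ maps some vertex into this component. The component $T$ of $G^+(I)$ containing that vertex covers a tree, so it is a copy of $M(k)$. No falling edge meets $T$, since by Lemma \ref{lem:falling} the endpoints of a falling edge lie on a cycle of $G^+(I)$. So $T$ is a finite component of $G(I)$. By Lemma \ref{lem:enclose} and Theorem \ref{thm:tree}, it is the tree of a periodic trajectory.
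\end{proof}

\begin{example}
For $k=(4,2,1)$, the edges of $M(k)$ are $15$, $26$, $37$, $48$, $17$, $28$ and $18$, and they form a tree. So there is exactly one code that crosses the sides of a triangle $8$, $12$ and $14$ times, and it occurs on the triangle whose opposite angles are in the ratio $4:6:7$.
\end{example}

\subsection{Symmetric trajectories}

For triangles, the following result is in \cite{P19}.

\begin{proposition}\label{prop:square}
The code of a periodic trajectory on $X_P$ is a word repeated twice if and only if $n$ is odd or $N$ is even.
\end{proposition}

\begin{proof}
If $n$ is even and the code is a word repeated twice, then $c_i=N-2k_i$ is even, so $N$ is even. For the converse, let $a$ be a lowest vertex of $T$ and let $b$ be a highest one. Shrink $I$ to $(h(a)-\ve,h(b)+\ve)$, for a small $\ve$.

Suppose that $n$ is even and that $a$ and $b$ cannot be chosen of opposite types. Then they are unique, since $\psi$ is injective on $T$. For small $\ve$ they have the two extreme values of $z$, so they are numbered $1$ and $N$ in some order. Every edge of $M(k)$ changes both the type and the parity of the number. Hence $N$ is odd.

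We may therefore assume that $n$ is odd, or that $a$ and $b$ have opposite types. Then there are tiles of opposite colors that have the same corner of $P$ at $a$ and at $b$. So some symmetry $g$ exchanges the colors and takes $a$ to $b$. It reverses the direction of every edge, so $\theta\circ g=\theta(a)+\theta(b)-\theta$. Thus $g$ preserves $G(I)$, and hence $T$. The symmetry $g^2$ preserves colors, types and heights. It fixes the vertices of $T$, since $\psi$ is injective on $T$, and so it is the identity. Therefore $g$ acts on the cyclic sequence of crossed tiles as a shift by half of the period, and it preserves the labels.
\end{proof}

\begin{corollary}\label{cor:quad}
The periods that occur on cyclic quadrilateral tilings are exactly the even numbers $4,6,8,\dots$. The code is a word repeated twice if and only if the period is $2$ modulo $4$.
\end{corollary}

\begin{proof}
The period is $2N+2$, so the second statement is Proposition \ref{prop:square}. For every $N\geq1$, the graph $M(\lceil\frac{N-1}2\rceil,\lfloor\frac{N-1}2\rfloor,0,0)$ is a path with $N$ vertices, and Theorem \ref{thm:classify}(3) applies.
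\end{proof}

\section{Tilings on which a trajectory encloses a tile}\label{sec:limits}

\subsection{Other tilings that fold into a circle}

Let $X$ be an inscribed tiling of the Euclidean plane that is \emph{periodic}, meaning invariant under a lattice of color-preserving translations. For example, $X$ could consist of alternating rows of two different triangles with the same base and the same opposite angle; compare the double triangle tilings in \cite{open}.

Let $o_F$ be the circumcenter of a tile $F$. The \emph{direction} of a vertex $v$ in $F$ is the unit vector $v-o_F$ if $F$ is black, and $o_F-v$ if $F$ is white. Let $U(F)$ be the set of directions in $F$. Only finitely many directions occur in $X$.

Consider an edge from $v$ to $w$, with black tile $F$ and white tile $F'$. It has the same arc in both tiles, so $o_F+o_{F'}=v+w$. Hence, if $v$ and $w$ have directions $u$ and $u'$ in $F$, then they have directions $u'$ and $u$ in $F'$. We call $(u,u')$ the directions of the edge. In both $U(F)$ and $U(F')$, the next element counterclockwise after $u$ is $u'$.

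\begin{definition}\label{def:deform}
Let $g$ be an orientation-preserving homeomorphism of the unit circle. Replace each tile $F$ by the tile of the same color with directions $g(U(F))$, and glue corresponding sides by translations. We call the result a \emph{deformation} of $X$.
\end{definition}

A deformation is again a periodic inscribed tiling of the Euclidean plane. Indeed, an edge with directions $(u,u')$ has the same arc, and the same vector $g(u')-g(u)$, in both of its new tiles. The angle at each vertex is a multiple of $2\pi$, and it varies continuously as we join $g$ to the identity, so it is $2\pi$. The surface is thus flat, complete and simply connected, and the periods of $X$ act on it by translations.

\begin{theorem}\label{thm:deform}
Let $X$ be a periodic inscribed tiling of the Euclidean plane.
\begin{enumerate}
\item If $X$ is a triangle or cyclic quadrilateral tiling, then no periodic trajectory on a deformation of $X$ encloses a tile.
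\item Otherwise, for every $L$, some deformation of $X$ has a periodic trajectory that encloses at least $L$ tiles.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that all tiles have the same set of directions, with $n$ elements. Then adjacent tiles differ by a half-turn about the midpoint of their common side. The angles around a vertex run through the angles of one tile a whole number of times, so $(n-2)\pi$ divides $2\pi$, and $X$ is a triangle or cyclic quadrilateral tiling. Conversely, in these tilings all tiles have the same directions. This property is preserved by deformation, so (1) follows from Theorem \ref{thm:tree}.

For (2), there is therefore a direction $u_0$ of $X$ and a tile $F_*$ with $u_0\notin U(F_*)$. Given $0<\ve<\frac12$, choose $g$ so that $g(u)=e^{i\varphi(u)}$, where $\varphi(u_0)=\pi$ and $|\varphi(u)|<\ve$ for all other directions $u$. We work in the resulting deformation, and keep the old names for the directions. Define a real function $\eta$ on the vertices that increases by $\varphi(u')-\varphi(u)$ along each edge with directions $(u,u')$. It exists because these increments add up to zero around each tile, and we may take $\theta=\eta$ modulo $2\pi$.

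Call an edge \emph{long} if $u_0$ is one of its directions, and \emph{short} otherwise. A tile with $u_0\in U(F)$ has two long sides, which meet at its \emph{apex}, the vertex with direction $u_0$. Its other sides form its \emph{base}, a directed path of short edges along which $\eta$ strictly increases. All other tiles have only short sides. Joining the midpoints of the two long sides of each tile that has them gives a periodic family of disjoint curves, the \emph{tracks}.

One endpoint of a long edge is the apex of its black tile, and the other is the apex of its white tile. So along one side of a track the bases of its white tiles join end to end, and along the other side the bases of its black tiles do. Each side thus carries a directed path of short edges along which $\eta$ strictly increases. In particular, no track is closed.

Let $Z$ be the component of the graph of short edges that contains the sides of $F_*$. Since the tiling is connected, $Z$ contains an endpoint of a long edge, and so it contains the path along one side of a track. This track passes through two tiles that differ by a nonzero period $\lambda$. Then $\lambda$ preserves the track, the path, and $Z$. The difference $\eta(v+\lambda)-\eta(v)$ does not depend on $v$, and it is nonzero because $\eta$ is strictly monotone along the path. Also, $Z$ is disjoint from all translates of the track by periods, so it lies in a strip parallel to $\lambda$. Hence $Z$ has finitely many vertices modulo $\lambda$, and only finitely many vertices of $Z$ have $\eta$ in any bounded interval.

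Let $v_*$ be a vertex of $F_*$, and let $I$ be the arc of length $2$ centered at $\theta(v_*)$. A long edge changes $\theta$ by an amount within $\ve$ of $\pi$, so it is not in $G(I)$. A short edge changes $\eta$ by less than $2\ve<1$. So the component $T$ of $v_*$ in $G(I)$ lies in $Z$ and satisfies $|\eta-\eta(v_*)|<1$. Therefore $T$ is finite.

Combinatorially, $Z$ and $\lambda$ do not depend on $\ve$. Fix a finite connected subgraph of $Z$ that contains the sides of the tiles $F_*+j\lambda$ for $0\le j<L$. When $\ve$ is small, this subgraph lies in $T$. By Lemma \ref{lem:enclose}, a periodic trajectory encloses $T$, and so it encloses these $L$ tiles.
\end{proof}

\begin{remark}
General foldable tilings are discussed in \cite{P19,P21}. The content of Theorem \ref{thm:deform} is that the tree property fails somewhere in \emph{every} other deformation class. The theorem does not decide whether it holds on a given tiling in such a class.
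\end{remark}

\subsection{Quadrilaterals that are not cyclic}

Every convex quadrilateral tiles the plane by half-turns. For $30^\circ<\beta<60^\circ$, let $Q_\beta$ be the quadrilateral with vertices
\begin{align*}
A&=(\sin3\beta,\,0),& B&=(\sin3\beta+\sin\beta,\,0),\\
C&=(0,\,\cos\beta-\cos3\beta),& D&=(0,\,-\cos3\beta).
\end{align*}
Its sides $AB$, $BC$, $CD$, $DA$, labeled $1,2,3,4$, have lengths $\sin\beta$, $2\sin2\beta$, $\cos\beta$, $1$. Its angles at $A,B,C,D$ are $270^\circ-3\beta$, $\beta$, $90^\circ-\beta$, $3\beta$. So $Q_\beta$ is convex, and it is cyclic only for $\beta=45^\circ$.

\begin{theorem}\label{thm:noncyclic}
For every $\beta\ne45^\circ$, the tiling by $Q_\beta$ has a simple periodic trajectory of period $10$ that encloses two tiles.
\end{theorem}

\begin{proof}
Identify every tile with $Q_\beta$. A trajectory that reaches a side then continues from the opposite point of that side with respect to its midpoint, with its direction reflected as in ordinary billiards.

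Choose $0<\rho<\cos^22\beta$, and put $x=\cos^2\beta-\rho$, $y=\sin^2\beta-\rho$ and $r=\cos^22\beta-\rho$. Then
\begin{equation}\label{eq:trig}
x-r=\sin\beta\sin3\beta,\qquad y-r=-\cos\beta\cos3\beta,\qquad x-y=\cos2\beta .
\end{equation}
Consider the following five segments, whose endpoints are given by their distances along a side from a vertex.
\begin{center}
\begin{tabular}{c|l|l}
direction & start & end\\ \hline
$\beta$ & on $CD$, $x/\cos\beta$ from $C$ & on $BC$, $x/\sin2\beta$ from $C$\\
$-3\beta$ & on $BC$, $x/\sin2\beta$ from $B$ & on $DA$, $r$ from $A$\\
$180^\circ-3\beta$ & on $DA$, $r$ from $D$ & on $BC$, $y/\sin2\beta$ from $C$\\
$180^\circ+\beta$ & on $BC$, $y/\sin2\beta$ from $B$ & on $AB$, $y/\sin\beta$ from $B$\\
$180^\circ-\beta$ & on $AB$, $y/\sin\beta$ from $A$ & on $CD$, $x/\cos\beta$ from $D$
\end{tabular}
\end{center}
All of the endpoints are interior to their sides, because $0<r<x<\cos^2\beta$, $r<y<\sin^2\beta$, and $2\sin^22\beta>1$.

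We check that the segments have the stated directions. The lines through the starting points in these directions pass, respectively, at distance $x$ from $C$, $x$ from $B$, $r$ from $D$, $y$ from $B$, and $y$ from $A$, with that vertex on their left. By \eqref{eq:trig}, the second line passes at distance $r$ from $A$, the third at distance $y$ from $C$, and the fifth at distance $x$ from $D$, again on their left. This gives the last column.

Each segment starts at the point opposite to the end of the one before it, cyclically. The sides $1,2,3,4$ have slope angles $0$, $-\beta$, $90^\circ$, $90^\circ-3\beta$, so each direction is the reflection of the one before it. Thus the segments form a trajectory that repeats the labels $2,4,2,1,3$, and its position in the tile repeats with them.

Now take two tiles that share a side labeled $2$. The ten edges leaving their union have labels $2,4,2,1,3,2,4,2,1,3$ in counterclockwise order. So, when started in the appropriate tile, our trajectory passes once through each of the ten surrounding tiles and closes up.
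\end{proof}

\end{document}
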